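# Cuspidal discrete series on real hyperbolic spaces via Newton's shell theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andersen, Flensted-Jensen and Schlichtkrull determined which discrete series of $\mathrm{SO}(p,q+1)_e/\mathrm{SO}(p,q)_e$ are cuspidal. We give a short proof of their theorem. The cuspidal integrals that vanish do so by Newton's theorem that an ellipsoidal shell exerts no force inside. The remaining representations contain a function whose cuspidal integral has a positive integrand after integration by parts.

## 1. Introduction

### The setting

Let $p,q\ge1$. For $z=(x;y)\in\mathbb R^p\times\mathbb R^{q+1}$ put $Q(z)=|y|^2-|x|^2$. The group $G=\mathrm{SO}(p,q+1)_e$ acts transitively on $X=\{Q=1\}$, and $o=(0;0,\dots,0,1)$ has stabilizer $\mathrm{SO}(p,q)_e$. Let $K=\mathrm{SO}(p)\times\mathrm{SO}(q+1)$ and
$$\rho=\tfrac12(p+q-1),\qquad \rho_1=\tfrac12|p-q-1|,\qquad l=\min(p-1,q)=\rho-\rho_1 .$$

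Let $a_s$ be the hyperbolic rotation in the $(x_1,y_{q+1})$-plane. The associated abelian unipotent group consists of elements $n_{u,v}$, with $u=(u_1,\dots,u_{p-1})$ and $v=(v_q,\dots,v_1)$. We need only the formula
$$a_sn_{u,v}\,o=\Big(\sinh s+\tfrac12e^s(|u|^2-|v|^2),\ u\,;\ -v,\ \cosh s+\tfrac12e^s(|u|^2-|v|^2)\Big).\tag{1}$$

The subgroup $N^*$ is defined by $u_j=v_j$ for $j\le l$. As coordinates on $N^*$ we use these common entries $b\in\mathbb R^l$ and the remaining entries $w\in\mathbb R^{2\rho_1}$. Thus $|u|^2-|v|^2$ equals $|w|^2$ if $p>q$, and $-|w|^2$ if $p\le q$. The Radon transform is
$$Rf(g)=\int_{N^*}f(gno)\,dn,\qquad dn=db\,dw .$$

Put $\|f\|_N=\sup_X|y|^\rho(1+\log|y|)^N|f|$. A smooth function $f$ is *Schwartz* if $\|Df\|_N<\infty$ for all $N$ and all $D\in U(\mathfrak g)$. More generally, call $f$ *decaying* if it is continuous and $\|f\|_2<\infty$. A discrete series is *cuspidal* if $R$ annihilates its Schwartz functions.

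### The discrete series

Like [AFS], we take the classical list of discrete series as known; see [S], [FJ, §8] and [KØ, §5.4]. For $\lambda>0$ put
$$\mu=\mu_\lambda=\lambda+\tfrac12(p-q+1),\qquad\text{so that}\qquad \mu+\rho=\lambda+p .$$

* The discrete part of $L^2(X)$ is the sum of the Laplace–Beltrami eigenspaces $\{f\in L^2(X):\Delta f=(\lambda^2-\rho^2)f\}$ with $\lambda>0$ and $\mu\in\mathbb Z$. The $\mathrm O(p)\times\mathrm O(q+1)$-types of such an eigenspace are the products of spaces of spherical harmonics
$$\mathcal H^j(\mathbb R^p)\otimes\mathcal H^k(\mathbb R^{q+1}),\qquad k-j\in\mu+2\mathbb Z_{\ge0}.\tag{2}$$
* For $q>1$ the eigenspace is irreducible, and is denoted by $T_\lambda$.
* For $q=1$ it is the sum of two irreducible spaces: $T_\lambda$, generated by $\psi_\lambda=(y_2-iy_1)^{-\mu}$, and $T_{-\lambda}=\overline{T_\lambda}$. For arbitrary $\lambda>0$, the same formulas give the relative discrete series of the universal cover of $X$.

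For $q>1$, the generating functions used in [AFS] come from [FJ] and [FJO]. With $\phi(x)=(1+|x|^2)^{-\lambda-p/2}$, they are
$$\psi_\lambda=\begin{cases}h(y)\phi(x)=h(y)\,|y|^{1-q-2\mu},&\mu>0,\\[2pt] \Delta_x^{m/2}\phi,&\mu=-m\le0,\ m\text{ even},\\[2pt] y_{q+1}\,\Delta_x^{(m+1)/2}\phi,&\mu=-m<0,\ m\text{ odd}.\end{cases}\tag{3}$$
Here $h$ is the zonal harmonic polynomial of degree $\mu$, and $\Delta_x$ is the Euclidean Laplacian. The first line also covers $q=1$ and $\mu\in\mathbb Z$, with $h=(y_2+iy_1)^\mu$. We check directly in Lemma 1 that these functions lie in the eigenspace.

A discrete series is *spherical* if it contains a non-zero function of $|x|$ alone. For $p\ge2$ this means a $K$-fixed vector. For $p=1$, see the remark in §5.

### The theorem

**Theorem** ([AFS, Theorems 5.1(i), 5.2 and 5.3]). *The integral $Rf$ converges absolutely for every decaying $f$. Moreover:*

**(A)** *If $q=1$ or $\mu_\lambda>0$, then $Rf=0$ for every decaying $f\in T_\lambda$. This includes the relative discrete series.*

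**(B)** *If $q>1$ and $\mu_\lambda=-m\le0$, then*
$$R\psi_\lambda(a_s)=C_\lambda\,e^{(\lambda-\rho_1)s}\cdot\begin{cases}1,&m\text{ even},\\-(m+1),&m\text{ odd},\end{cases}\qquad C_\lambda=\frac{2^{m+1}\pi^{(q+1)/2}}{\lambda\,\Gamma(\lambda+p/2)} .$$

*Consequently:*

1. *For $q>1$, $T_\lambda$ is cuspidal if and only if $\mu_\lambda>0$.*
2. *For $q\le p+1$ all discrete series are cuspidal. For $q=1$, so are all relative discrete series.*
3. *All spherical discrete series are non-cuspidal. They exist if and only if $q>p+1$.*
4. *Non-spherical non-cuspidal discrete series exist if and only if $q>p+3$. They do not descend to $X/\{\pm1\}$.*

### Earlier proofs, and what is new

The proof in [AFS] first shows that $R$ intertwines invariant differential operators, so that $R\psi_\lambda(a_s)$ is a combination of two exponentials. The coefficients are then studied through estimates and limits as $s\to\pm\infty$, in several cases. Negative odd $\mu$ requires a further limit computation and the evaluation of a sign-changing integral.

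Andersen and Flensted-Jensen [AF] gave a second proof, for the projective spaces over $\mathbb R$, $\mathbb C$ and $\mathbb H$. Over $\mathbb R$ this covers even $\mu$. It keeps the differential equation, and obtains the asymptotics from a tabulated integral and hypergeometric functions.

Van den Ban, Kuit and Schlichtkrull [BK, BKS] treat all spaces of split rank one, using Eisenstein integrals and Plancherel theory. They show that there are no non-zero $K$-invariant cusp forms, and that all discrete series are cuspidal exactly when none has a $K$-fixed vector. These criteria do not by themselves say which non-spherical $T_\lambda$ are cuspidal when $q>p+1$.

The new contribution here is the proof, which also yields the constant in (B). It evaluates the integrals directly, with no differential equation for $Rf$, no asymptotics in $s$ and no hypergeometric functions. It rests on two observations.

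* In $y$-space, each set $gN^*o$ becomes a quadric carrying Newton's shell measure, or a family of hyperplanes. For $\mu>0$, the function $\psi_\lambda$ is a multipole centred at an interior point.
* For $\mu=-m\le0$, the function $\partial_{x_1}^m\phi$ shows non-cuspidality for both parities at once.

Besides the list above, the only representation theory used is the Peter–Weyl theorem and Harish-Chandra's theorem that the $K$-finite vectors of an irreducible unitary representation form an irreducible $\mathfrak g$-module. No result of [AFS] is used.

## 2. Two preliminaries

**Lemma 1.** *Let $h$ be a homogeneous harmonic polynomial on $\mathbb R^{q+1}$ and $\omega$ a homogeneous polynomial on $\mathbb R^p$, with $\deg h-\deg\omega=\mu$. Then $f=h(y)\,\omega(\partial_x)\phi(x)$ satisfies $\Delta f=(\lambda^2-\rho^2)f$ on $X$, and $Df=O(|y|^{-\lambda-\rho})$ for all $D\in U(\mathfrak g)$. In particular, $f$ is Schwartz and square integrable.*

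*Proof.* Let $E$ be the Euler operator. By the usual polar form of the flat Laplacian, $\Delta+\rho^2$ is given on $X$ by $\Delta_x-\Delta_y+(E+\rho)^2$. Moving $E+\rho$ past $h(y)\omega(\partial_x)$ turns it into $E+\rho+\mu=E+\lambda+p$. Hence
$$(\Delta+\rho^2-\lambda^2)f=h(y)\,\omega(\partial_x)\big[\Delta_x\phi+(E+p)\chi\big],\qquad\chi=(E+2\lambda+p)\phi .$$
Direct differentiation gives $\nabla\phi=-\chi\,x$. Taking the divergence shows that the bracket is zero.

Now expand $\omega(\partial_x)\phi$ and replace $1+|x|^2$ by $|y|^2$. This writes $f$ as the restriction of a smooth function on $\{y\ne0\}$, homogeneous of degree $\mu-2\lambda-p=-\lambda-\rho$. The linear vector fields of $\mathfrak g$ preserve this property, and it implies the bound because $|x|\le|y|$ on $X$. Square integrability follows, since the invariant measure is $|y|^{q-1}dx\,d\theta$ with $\theta=y/|y|\in S^q$. ∎

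For $q=1$ the same homogeneity argument bounds $D\psi_\lambda$ on the cover, since deck transformations multiply $\psi_\lambda$ by constants of modulus one.

**Lemma 2.** *If $f$ is decaying, then $n\mapsto f(gno)$ has an integrable majorant on $N^*$, uniformly for $g$ in a compact set.*

*Proof.* On $X$ we have $|y|\le|z|\le\sqrt2\,|y|$, so such $g$ change $|y|$ by a bounded factor. It therefore suffices to integrate $|y|^{-\rho}(1+\log|y|)^{-2}$ over $N^*o$.

By (1), $|y(no)|\le M$ forces $|b|\le M$ and $|w|^2\le2M$. This set has volume $O(M^{l+\rho_1})=O(M^\rho)$. So the shell $2^k\le|y|<2^{k+1}$ contributes $O((1+k)^{-2})$, which is summable. ∎

## 3. Vanishing: proof of (A)

The next lemma is Newton's shell theorem in multipole form, allowing degenerate ellipsoids. Pairing opposite rays is Newton's idea. See [KL] for the history and for the algebraic versions due to Arnold and Givental. As usual, $\delta(P)\,dy$ denotes the measure $dS/|\nabla P|$ on $\{P=0\}$.

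**Lemma 3.** *Let $P=\alpha+\beta-1$ be non-constant, where $\alpha\ge0$ is a quadratic form and $\beta$ a real linear form on $\mathbb R^{q+1}$. Let $h$ be a homogeneous harmonic polynomial of degree $\mu\ge1$, and assume $\mu\ge2$ if $\alpha=0$. Then*
$$I=\int h(y)\,|y|^{1-q-2\mu}\,\delta(P(y))\,dy=0,$$
*provided the integral converges absolutely.*

*Proof.* On $\{P=0\}$ we have $y\cdot\nabla P=1+\alpha>0$, so this hypersurface is smooth and transversal to the rays from $0$. Put $y=\theta/t$ with $\theta\in S^q$ and $t>0$. Then $dy=t^{-q-2}dt\,d\theta$ and
$$-t^2P=t^2-\beta(\theta)t-\alpha(\theta)=(t-t_+)(t-t_-),\qquad t_+\ge0\ge t_- ,$$
with $t_+>t_-$ for almost all $\theta$. Therefore
$$I=\int_{S^q}h(\theta)\int_{t>0}t^{\mu-1}\,\delta\big((t-t_+)(t-t_-)\big)\,dt\,d\theta=\int_{S^q}h(\theta)\,\frac{t_+^{\mu-1}}{t_+-t_-}\,d\theta .$$
The rays with $t_+=0$ miss the hypersurface. They contribute nothing on the right either: they form a null set if $\alpha\neq0$, and otherwise $\mu\ge2$.

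The substitution $\theta\mapsto-\theta$ sends $t_\pm$ to $-t_\mp$ and $h$ to $(-1)^\mu h$. Averaging the two expressions for $I$ gives
$$I=\frac12\int_{S^q}h(\theta)\,\frac{t_+^{\mu-1}-t_-^{\mu-1}}{t_+-t_-}\,d\theta .$$
The quotient is zero if $\mu=1$. Otherwise it is a homogeneous symmetric polynomial of degree $\mu-2$ in $t_\pm$. Since $t_++t_-=\beta(\theta)$ and $t_+t_-=-\alpha(\theta)$, it is a polynomial of degree $\mu-2$ in $\theta$. A spherical harmonic of degree $\mu$ is orthogonal to all polynomials of lower degree, so $I=0$. ∎

By complex conjugation we may assume $\lambda>0$. Fix $g$. Steps 1 and 2 prove $R\psi_\lambda(g)=0$ for integers $\mu>0$, and Step 3 treats the cover.

**Step 1: $p\le q$.** Consider the $(q+1)$-dimensional space
$$V=\{(\tau,u;-v,\tau):\ \tau\in\mathbb R,\ n_{u,v}\in N^*\}.$$
On $V$ we have $Q=|w|^2$, and on $o+V$ we have $Q-1=|w|^2+2\tau$. By (1), it follows that $N^*o=X\cap(o+V)$ and $dn=2\,\delta(Q-1)\,d\tau\,db\,dw$. Thus $R\psi_\lambda(g)$ is the integral of $\psi_\lambda\,\delta(Q-1)$ against a Lebesgue measure on the affine space $g(o+V)$.

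The form $Q$ is non-negative on $gV$ and negative definite on $\{y=0\}$. So $y$ is injective on $gV$, and is therefore an affine coordinate system on $g(o+V)$. In these coordinates, $Q-1$ has a non-zero, non-negative quadratic part, and its value at $y=0$ is $-|x|^2-1<0$. It is thus a positive multiple of a polynomial $P$ as in Lemma 3, with $\alpha\ne0$. Lemmas 2 and 3 give $R\psi_\lambda(g)=0$.

**Step 2: $p>q$.** Here $l=q$. Also $\mu\ge\lambda+1>1$, so $\mu\ge2$. For fixed $w$, the map $b\mapsto gno$ is an affine parametrization of a $q$-plane in $X$, and $Q$ vanishes on its direction space. As before, $y$ is injective on this plane. Its image is a hyperplane, which misses $0$ because $|y|\ge1$ on $X$.

Write the hyperplane as $\{\beta=1\}$. Then $db$ is a constant multiple of $\delta(\beta-1)\,dy$, and $\psi_\lambda=O(|y|^{1-q-\mu})$ is integrable for this measure. By Lemma 3 with $\alpha=0$, the integral over $b$ is zero. Hence $R\psi_\lambda(g)=0$.

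**Step 3: the cover, $q=1$.** Now $\mu=\lambda+p/2$ is real, and we use Cauchy's theorem in place of Lemma 3. The integral to be computed is $\int_{\mathbb R}\eta(r)^{-\mu}dr$, for a continuous branch of the power, where $\eta=y_2-iy_1$. If $p=1$, then $r=w$ and $\eta$ is a polynomial of degree two. If $p>1$, then $r=b$ and $\eta$ has degree one. In both cases $\mu\deg\eta>1$, and $\eta$ has no real zero.

All zeros of $\eta$ lie on the same side of $\mathbb R$. Indeed, in degree two the curve is $\{P=0\}$ from Step 1. It is transversal to the rays from $0$, so $\arg\eta$ is strictly monotone, whereas zeros on opposite sides would make its total change zero. Closing the contour in the half-plane without zeros shows that the integral vanishes.

**Step 4: from $\psi_\lambda$ to $T_\lambda$.** By Lemmas 1 and 2 we may differentiate $R\psi_\lambda=0$ under the integral sign. So $R$ annihilates $U(\mathfrak g)\psi_\lambda$, which by irreducibility is the space of all $K$-finite vectors of $T_\lambda$.

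Let $f\in T_\lambda$ be decaying. Its $K$-isotypic components are $K$-finite, so $R$ annihilates them. By Fubini's theorem, all isotypic components of the continuous function $k\mapsto Rf(kg)$ vanish. Hence $Rf(g)=0$.

On the cover, replace $K$ by $\mathrm{SO}(p)\times\mathbb R$ and integrate over its compact quotient by the deck group, which acts on $T_\lambda$ by a unitary character. This proves (A). ∎

## 4. Non-vanishing: proof of (B)

Let $p\le q$, and let $F$ be a function of $x$ alone. Formula (1) and polar coordinates in $w$, with $r=\frac12e^s|w|^2$, give
$$RF(a_s)=\frac{(2\pi)^{\rho_1}}{\Gamma(\rho_1)}\,e^{-\rho_1s}\int_0^\infty r^{\rho_1-1}\int_{\mathbb R^{p-1}}F(\sinh s-r,\,b)\,db\,dr .\tag{4}$$
(This substitution also occurs in [AFS].)

Suppose $\mu=-m\le0$. Then $q>p+1$ and $\rho_1-1=\lambda+m$. Take $F=\partial_{x_1}^m\phi$, which is a Schwartz function in $T_\lambda$ by Lemma 1. Scaling $b$ gives
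$$\int_{\mathbb R^{p-1}}\phi(t,b)\,db=c\,(1+t^2)^{-\lambda-1/2},\qquad c=\frac{\pi^{(p-1)/2}\,\Gamma(\lambda+\frac12)}{\Gamma(\lambda+\frac p2)} .$$
Integrate by parts $m$ times in $r$. The boundary terms vanish at $0$ and are $O(r^{-\lambda})$ at infinity. We obtain
$$RF(a_s)=\frac{(2\pi)^{\rho_1}c}{\Gamma(\lambda+1)}\,e^{-\rho_1s}J(s),\qquad J(s)=\int_0^\infty\frac{r^\lambda\,dr}{\big(1+(r-\sinh s)^2\big)^{\lambda+1/2}}>0 .\tag{5}$$
This already proves that $T_\lambda$ is not cuspidal.

For the exact formula, put $r=t^2$ and $\sigma=t-t^{-1}\cosh s$ (the Cauchy–Schlömilch substitution). Then
$$J(s)=2\int_0^\infty\frac{dt}{(\sigma^2+2e^{-s})^{\lambda+1/2}}=\int_{\mathbb R}\frac{d\sigma}{(\sigma^2+2e^{-s})^{\lambda+1/2}}=\frac{\sqrt\pi\,\Gamma(\lambda)}{2^\lambda\,\Gamma(\lambda+\frac12)}\,e^{\lambda s}.$$
The middle equality comes from averaging with the substitution $t\mapsto t^{-1}\cosh s$, which sends $\sigma$ to $-\sigma$. Thus
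$$RF(a_s)=C_\lambda e^{(\lambda-\rho_1)s}=C_\lambda e^{-(m+1)s}.$$

Finally, expand the power of $\Delta_x$ in (3). On $a_sN^*o$ we have $(x_2,\dots,x_p)=b$, while $x_1$ and $y_{q+1}$ do not depend on $b$. So every term containing a derivative in $x_2,\dots,x_p$ integrates to zero over $b$.

For even $m$ this gives $R\psi_\lambda(a_s)=RF(a_s)$. For odd $m$, note that $\partial x_1/\partial s=y_{q+1}$ in (1). Hence
$$R\psi_\lambda(a_s)=R(y_{q+1}\partial_{x_1}F)(a_s)=\frac d{ds}RF(a_s)=-(m+1)\,RF(a_s),$$
where Lemmas 1 and 2 justify the differentiation. This proves (B). ∎

## 5. Statements 1–4

Statement 1 follows from (A) and (B). If $q\le p+1$, then $\mu_\lambda\ge\lambda$ for every $\lambda>0$, so (A) gives statement 2.

By (2), a discrete series is spherical exactly when $\mu$ is even and $\mu\le0$. Also by (2), its functions have parity $(-1)^\mu$ under $z\mapsto-z$. So the spherical discrete series are non-cuspidal. The other non-cuspidal ones have $\mu$ negative and odd, and consist of odd functions.

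An integer $\mu$ occurs exactly when $\lambda=\mu+\frac12(q-p-1)>0$. For $\mu=0$ this says $q>p+1$, and for $\mu=-1$ it says $q>p+3$. This gives statements 3 and 4, and completes the proof of the theorem. ∎

**Remark.** By (2), the classification can be restated as follows: *a discrete series is cuspidal if and only if it has no non-zero $\mathrm{SO}(q+1)$-fixed vector.*

When $p=1$ we have $K=\mathrm{SO}(q+1)$, and $\partial_{x_1}^m\phi$ is $K$-fixed even for odd $m$. So for $p=1$, the word "spherical" in statement 4, and in [AFS, Theorem 5.3(4)], must refer to $\mathrm O(1)\times\mathrm{SO}(q+1)$, as it does in our definition. Statements 1–3 hold under either reading.

## Appendix. The auxiliary estimates of [AFS]

The estimates in [AFS, Theorem 5.1(ii)–(iv)] were not needed above. For completeness we recover them from the same volume count. In (b) the exponent $2-N$ of [AFS] improves to $1-N$.

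**Proposition.** *Let $f$ be decaying and $N\ge2$.*

(a) *Suppose $p>q$ or $s\le0$. If $f$ vanishes where $|y|\ge\cosh s$, then $Rf(a_s)=0$.*

(b) *If $p\ge q$ or $s\le0$, then $e^{\rho_1s}|Rf(a_s)|\le C_N\|f\|_N(1+|s|)^{1-N}$.*

(c) *If $p<q$, then $e^sRf(a_s)$ is bounded for $s\ge0$. For $K$-invariant $f$, it tends to a positive multiple of $\int_{\mathbb R^p}f\,dx$ as $s\to\infty$.*

*Proof.* If $p>q$ or $s\le0$, then (1) gives $|y(a_sno)|\ge\max(\cosh s,\,|b|,\,\frac12e^s|w|^2)$. This proves (a). It also shows that, for $M\ge1$,
$$e^{\rho_1s}\operatorname{vol}\{n:|y(a_sno)|\le M\}\le CM^\rho\min\big(1,(Me^{-|s|})^{1/2}\big).$$
The same bound holds for $p=q$ and $s>0$. Indeed, by (4) the left side is then at most $CM^{p-1}\int_{-M}^M(\sinh s-t)_+^{-1/2}dt$, and $\rho=p-\frac12$. Summing over dyadic shells gives
$$e^{\rho_1s}|Rf(a_s)|\le C_N\|f\|_N\sum_{k\ge0}(1+k)^{-N}\min\big(1,(2^ke^{-|s|})^{1/2}\big).$$
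Splitting the sum at $k=|s|$ proves (b).

If $p<q$, then $\rho_1\ge1$, and (4) reads
$$e^sRF(a_s)=C\int_{\mathbb R^p}F(x)\,\big(e^{-s}(\sinh s-x_1)\big)_+^{\rho_1-1}dx,\qquad C>0.$$
For $s\ge0$ the kernel is at most $(1+|x|)^{\rho_1-1}$, and it tends to $2^{1-\rho_1}$. Since $\rho_1-1-\rho=-p$, dominated convergence applies to every decaying $F(x)$. Taking $F=|y|^{-\rho}(1+\log|y|)^{-2}$ gives the bound in (c), and taking $F=f$ gives the limit. ∎
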